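\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddt}{\frac{\dd}{\dd t}}
\newcommand{\stmt}[2]{\par\medskip\noindent{\bf #1}\quad{\it #2}\par\medskip}
\newcommand{\pf}[1]{\par\medskip{\bf Proof of #1.}\quad}

\title{A short proof of the global stability of rarefaction waves\\
for the scalar conservation law with nonlinear viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Matsumura and Yoshida
that solutions of $u_t+f(u)_x=\sigma(u_x)_x$ with large data converge to a
constant state or to a rarefaction wave. The solution and its total flux
satisfy one and the same linear parabolic equation, so a single maximum
principle bounds both $u$ and $u_x$. Two unweighted energy identities then
finish the proof, with no smoothing of the wave. The viscous flux only has to
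have a positive derivative and be unbounded in both directions. In particular,
the growth $|\sigma(v)|\sim|v|^p$ is allowed for every $p>0$.
\end{abstract}

\section{Introduction}

This paper concerns the large-time behavior of solutions of
\begin{equation}\tag{1.1}
\left\{\begin{array}{ll}
u_t+\big(f(u)-\sigma(u_x)\big)_x=0 & (t>0,\ x\in\R),\\[3pt]
u(0,x)=u_0(x) & (x\in\R),\\[3pt]
u(t,x)\to u_\pm\quad (x\to\pm\infty) & (t\ge0).
\end{array}\right.
\end{equation}
The fluxes $f$ and $\sigma$ are smooth, and all we ask of $\sigma$ is
\begin{equation}\tag{1.2}
\sigma(0)=0,\qquad \sigma'(v)>0\quad(v\in\R),\qquad
\lim_{v\to\pm\infty}\sigma(v)=\pm\infty .
\end{equation}
The model case is the non-Newtonian law $\sigma(v)=\mu(1+v^2)^{(p-1)/2}v$ with
$\mu,p>0$, which is called pseudo-plastic when $p<1$. The first result treats
equal far field states.

\stmt{Theorem 1.1.}{Let $u_-=u_+=\tilde u$, let $\sigma$ satisfy {\rm(1.2)},
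and let $u_0-\tilde u\in H^2$. Then {\rm(1.1)} has exactly one global solution
with
\[
u-\tilde u\in C^0\cap L^\infty([0,\infty);H^2),\qquad
u_x\in L^2(0,\infty;H^2),
\]
and $\sup_x|u(t,x)-\tilde u|\to0$ as $t\to\infty$.}

Now let $u_-<u_+$ and $f''>0$, and put $\lambda_\pm=f'(u_\pm)$. Let
$u_0^{\rm R}$ be the step function equal to $u_-$ for $x<0$ and to $u_+$ for
$x>0$. The inviscid equation with data $u_0^{\rm R}$ is solved by the
rarefaction wave $u^r(x/t)$, where
\[
u^r(\xi)=\begin{cases}
u_- & (\xi\le\lambda_-),\\
(f')^{-1}(\xi) & (\lambda_-\le\xi\le\lambda_+),\\
u_+ & (\xi\ge\lambda_+).
\end{cases}
\]

\stmt{Theorem 1.2.}{Let $u_-<u_+$ and $f''>0$, let $\sigma$ satisfy
{\rm(1.2)}, and let $u_0-u_0^{\rm R}\in L^2$, $u_0'\in H^1$. Then {\rm(1.1)}
has exactly one global solution with
\[
u-u_0^{\rm R}\in C^0([0,\infty);L^2),\qquad
u_x\in C^0\cap L^\infty([0,\infty);H^1)\cap L^2_{\rm loc}([0,\infty);H^2).
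\]
It satisfies $u_{xx}\in L^2(0,\infty;H^1)$ and
\[
\sup_{t>0}\big\|u(t)-u^r(\cdot/t)\big\|_{L^2}<\infty,\qquad
\lim_{t\to\infty}\,\sup_{x\in\R}\big|u(t,x)-u^r(x/t)\big|=0 .
\]}

For linear $\sigma$, the stability of rarefaction waves goes back to
Il'in--Ole{\u\i}nik \cite{IO}. Matsumura--Nishihara \cite{MN} treated the
degenerate flux $\mu|v|^{p-1}v$ with $p>1$, which lies outside (1.2).
Theorems 1.1 and 1.2 are due to Matsumura--Yoshida \cite{MY} under the stronger
assumption that $|\sigma(v)|\sim|v|^p$ and $\sigma'(v)\sim|v|^{p-1}$ at
infinity with $p>3/7$. They prove a chain of energy estimates weighted by powers
of $1+|\phi_x|^2$, where $\phi$ is the deviation from a smoothed wave, and close
it by an inequality of Kanel' type. The restriction on $p$ comes from that last
step. Yoshida \cite{Y}, again by an energy method, reached $p>1/3$ and also
obtained decay rates, which are not considered here. We know of no earlier
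treatment of $0<p\le1/3$. Some condition at infinity is needed, since for
bounded $\sigma$ the gradient can blow up \cite{GKR}.

One clause in the statement of \cite[Theorem 1.2]{MY} needs a correction. It
lists $u-u_0^{\rm R}\in L^\infty([0,\infty);L^2)$. On the middle third of the
fan, however, $u^r(x/t)$ stays away from both $u_\pm$, so the asserted
convergence forces $\|u(t)-u_0^{\rm R}\|_{L^2}\ge c\sqrt t$ for large $t$. What
is proved in \cite[Theorem 3.1]{MY} is a uniform $L^2$ bound on the deviation
from the moving wave, and we have stated the bound in that form.

Our proof rests on the fact that $u$ and $q=\sigma(u_x)-f(u)$ both solve
\[
w_t+f'(u)\,w_x=\sigma'(u_x)\,w_{xx}.
\]
The maximum principle therefore bounds $u$ and $q$, hence $u_x$, before any
energy estimate is made, and the growth of $\sigma$ plays no further role. It
remains to make one $L^2$ estimate for the deviation from the exact wave, and
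one for the $x$-derivative of this linear equation, which governs both $u_x$
and $q_x=u_t$.

The maximum principle for $q$ is not new. It was used for bounded $\sigma$ and
small data by Kurganov--Rosenau \cite{KR}; see also Folino--Strani
\cite[Section 3]{FS}, who remark that $u_x$ stays bounded when $\sigma$ is
monotone and unbounded. The use of convexity in Section 5 is the standard one,
as in \cite{MN,MY}, and the contraction in Section 3 is a parabolic form of
Zarantonello's device \cite{Z}. The contribution of this paper is to show that
the bound on $q$ replaces the whole chain of weighted estimates.

Section 2 records what we need about the wave. In Section 3 we cut off the
fluxes, solve the resulting problem, and reduce both theorems to a priori
estimates. These are proved in Sections 4, 5 and 6.

\smallskip
{\bf Some Notation.}\quad Function spaces and integrals without a stated domain
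are over $\R$, and $\|\cdot\|$ is the $L^2$ norm. The letter $C$ stands for
positive constants that depend only on $f$, $\sigma$ and $u_0$. Both theorems
are proved together, with $u^r\equiv u_0^{\rm R}\equiv\tilde u$ in the case of
Theorem 1.1.

\section{Preliminaries}

We compare the solution with the exact wave, shifted in time:
\[
U(t,x)=u^r\big(x/(1+t)\big).
\]

\stmt{Lemma 2.1.}{The function $U$ is Lipschitz continuous and has the
following properties.

\noindent{\rm(1)} $u_-\le U\le u_+$, $U_x\ge0$, and $U_t+f(U)_x=0$ a.e.

\noindent{\rm(2)} $\|U_x(t)\|_{L^m}\le C(1+t)^{-1+1/m}$ for $1\le m\le\infty$.

\noindent{\rm(3)} $\big|\int\sigma(U_x)\psi_x\,\dd x\big|
\le C(1+t)^{-1}\|\psi\|_{L^\infty}$ for $\psi\in H^1$.

\noindent{\rm(4)} The $L^2$ and $L^\infty$ norms of $U(t)-u^r(\cdot/t)$ are at
most $C(1+t)^{-1/2}$.}

\pf{Lemma 2.1}
We may assume $u_-<u_+$. On $[\lambda_-,\lambda_+]$ the function $u^r$ is smooth
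and increasing, with $f'(u^r(\xi))=\xi$. This gives (1). The derivative $U_x$
vanishes outside $J=[\lambda_-(1+t),\lambda_+(1+t)]$, and inside $J$ we have
$|U_x|\le C(1+t)^{-1}$ and $|U_{xx}|\le C(1+t)^{-2}$. This gives (2). Since
$\sigma(0)=0$, it also gives (3) after an integration by parts on $J$. The
difference in (4) vanishes for $|x|\ge(1+t)\max|\lambda_\pm|$, and elsewhere it
is at most $C\min\{1,1/t\}$ because $u^r$ is bounded and Lipschitz.
\hfill$\square$

\medskip
We also use the inequality $\|\psi\|_{L^\infty}^2\le\|\psi\|\,\|\psi_x\|$ on
$H^1$ and two textbook facts \cite[Chapters 1 and 3]{LM}. Let $\mathcal W$ be
the space of $w\in L^2(0,T;H^1)$ with $w_t\in L^2(0,T;H^{-1})$.
\begin{itemize}
\item Every $w\in\mathcal W$ lies in $C^0([0,T];L^2)$, and $\|w\|^2$ is
absolutely continuous with derivative $2\langle w_t,w\rangle$.
\item For $\beta>0$ and $F\in L^2(0,T;H^{-1})$, the heat equation
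$w_t-\beta w_{xx}=F$ with $w(0)=0$ has a unique solution in $\mathcal W$.
\end{itemize}

\section{Reformulation of the problem}

The assumptions give $u_0-U(0)\in H^1$ and $u_0'\in H^1$. So the numbers
\[
M=\|u_0\|_{L^\infty},\qquad
K=\|\sigma(u_0')\|_{L^\infty}+2\max_{|\eta|\le M}|f(\eta)|
\]
are finite, and $|U|\le M$. By (1.2) we can fix $R$ with
\begin{equation}\tag{3.1}
R\ge M,\qquad R\ge\sup|U_x|,\qquad \sigma(R)\ge K,\qquad\sigma(-R)\le-K .
\end{equation}
In particular $|u_0'|\le R$. Take $\zeta\in C_c^\infty(\R)$ with
$0\le\zeta\le1$ and $\zeta=1$ on $[-R,R]$. \emph{From now on we replace $f$ by
$\zeta f$ and $\sigma(v)$ by $\int_0^v(\zeta\sigma'+1-\zeta)\,\dd\eta$}, keeping
the same letters, and we call (1.1) with these fluxes the modified problem.
Nothing has changed on $[-R,R]$. But now $f''$ and $\sigma''$ are bounded, and
there are constants $0<\alpha<\beta$ such that
\begin{equation}\tag{3.2}
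\alpha\le\sigma'\le\beta,\qquad |f'|\le\beta\qquad\text{on }\R .
\end{equation}

\stmt{Theorem 3.1 (existence).}{The modified problem has exactly one global
solution with $u-u_0\in\mathcal W$ for every $T>0$. It satisfies
\[
u-u_0\in C^0([0,T];H^2),\quad u_x\in L^2(0,T;H^2),\quad
u_t\in C^0([0,T];L^2)\cap L^2(0,T;H^1).
\]}

\stmt{Theorem 3.2 (a priori estimates).}{This solution satisfies $|u|\le M$ and
$|u_x|\le R$. With $\phi=u-U$,
\[
\sup_{t\ge0}\big(\|\phi\|^2+\|u_x\|_{H^1}^2\big)
+\int_0^\infty\big(\|\phi_x\|^2+\|u_{xx}\|_{H^1}^2\big)\,\dd t\le C ,
\]
and $\|u_x(t)\|\to0$ as $t\to\infty$.}

These two results imply Theorems 1.1 and 1.2. Since $u$ and $u_x$ stay in
$[-R,R]$, the function $u$ solves the original problem. The stated regularity
and bounds follow from Theorems 3.1 and 3.2 and Lemma 2.1 (4); note that
$\phi_x=u_x$ when $u_-=u_+$. By Lemma 2.1 (2),
\[
\|\phi\|_{L^\infty}^2\le\|\phi\|\,\|\phi_x\|
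\le C\big(\|u_x\|+\|U_x\|\big)\to0\qquad(t\to\infty),
\]
and Lemma 2.1 (4) turns this into the asserted convergence. Finally, two
solutions in the stated classes are bounded on $[0,T]\times\R$ together with
their $x$-derivatives. For $R$ large enough they solve the same modified
problem on $[0,T]$, and so they coincide.

The proof of Theorem 3.1 is routine. We include it so that no nonlinear
existence theory has to be quoted.

\pf{Theorem 3.1}
\emph{Step 1: a contraction.} For $v\in u_0+L^2(0,T;H^1)$, let
$u=\Phi v\in u_0+\mathcal W$ solve the heat equation
\[
u_t-\beta u_{xx}=\big(\sigma(v_x)-\beta v_x-f(v)\big)_x,\qquad u(0)=u_0 .
\]
The solutions we seek are the fixed points of $\Phi$. Put $V=v_1-v_2$,
$W=\Phi v_1-\Phi v_2$ and $\gamma=\beta^2/\alpha$. By (3.2), the two fluxes on
the right differ by at most $(\beta-\alpha)|V_x|+\beta|V|$. Testing with $W$
gives
\begin{align*}
\ddt\|W\|^2+2\beta\|W_x\|^2
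&\le2(\beta-\alpha)\|V_x\|\,\|W_x\|+2\beta\|V\|\,\|W_x\|\\
&\le(\beta-\alpha)\|V_x\|^2+\gamma\|V\|^2+\beta\|W_x\|^2 .\tag{3.3}
\end{align*}
Multiply by $e^{-2\gamma t}$, integrate, and use $W(0)=0$. We find that $\Phi$
reduces the squared distance
$\int_0^Te^{-2\gamma t}(2\gamma\|V\|^2+\beta\|V_x\|^2)\,\dd t$ by the factor
$\max\{1/2,\,1-\alpha/\beta\}<1$. Hence there is a unique solution on each
$[0,T]$, and thus on $[0,\infty)$.

\emph{Step 2: the time derivative.} For the difference $W$ of two solutions of
the equation, (3.3) holds with $V=W$, that is,
\begin{equation}\tag{3.4}
\ddt\|W\|^2+\alpha\|W_x\|^2\le\gamma\|W\|^2 .
\end{equation}
The time-independent function $u_0$ solves the equation up to the error
$g=(\sigma(u_0')-f(u_0))'\in L^2$. So $W=u-u_0$ satisfies (3.4) with
$2\|g\|\,\|W\|$ added on the right. Thus $\delta=\max_{0\le t\le h}\|u-u_0\|$
obeys $\delta^2\le h(\gamma\delta^2+2\|g\|\delta)$, which gives
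$\|u(h)-u_0\|\le4\|g\|h$ for $0<h\le1/(2\gamma)$. Now apply (3.4) and
Gronwall's inequality to $W=u(\cdot+h)-u$. The quotients $W/h$ are bounded in
$L^2(0,T;H^1)$. Therefore $u_t\in L^2(0,T;H^1)$ and
$u-u_0\in C^0([0,T];H^1)$.

\emph{Step 3: the space derivatives.} Write
\[
a=\sigma'(u_x),\qquad b=f'(u).
\]
Differentiating the equation in $t$ shows that $w=u_t$ solves
\begin{equation}\tag{3.5}
w_t=(aw_x-bw)_x .
\end{equation}
Hence $u_t\in\mathcal W\subset C^0([0,T];L^2)$. Since
$\sigma(u_x)_x=u_t+bu_x$, we get $\sigma(u_x)\in C^0([0,T];H^1)$. Composing with
the smooth function $\sigma^{-1}$ gives $u_x\in C^0([0,T];H^1)$, and the
equation reads
\begin{equation}\tag{3.6}
a\,u_{xx}=u_t+b\,u_x .
\end{equation}
For a.e.\ $t$ the right side is in $H^1$, while $a\ge\alpha$ and $a_x\in L^2$.
So $u_{xx}\in H^1$ and
\[
a\,u_{xxx}=u_{xt}+b\,u_{xx}+f''(u)u_x^2-\sigma''(u_x)u_{xx}^2 .
\]
By $\|u_{xx}^2\|\le\|u_{xx}\|^{3/2}\|u_{xxx}\|^{1/2}$ and Young's inequality,
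\begin{equation}\tag{3.7}
\|u_{xxx}\|\le C\big(\|u_{xt}\|+\|u_{xx}\|+\|u_{xx}\|^3+\|u_x\|_{L^4}^2\big).
\end{equation}
Thus $u_x\in L^2(0,T;H^2)$. \hfill$\square$

\medskip
The remaining sections prove Theorem 3.2 for this solution $u$.

\section{A priori estimates I}

We begin with the pointwise bounds, which are the heart of the proof.

\stmt{Proposition 4.1.}{We have $|u|\le M$ and $|u_x|\le R$ on
$[0,\infty)\times\R$.}

Both bounds come from the following form of the maximum principle.

\stmt{Lemma 4.1.}{Let $w$ be continuous on $[0,T]\times\R$, with $w(0)$ bounded
and $w_t,w_x,w_{xx}\in L^2((0,T)\times\R)$. If
\begin{equation}\tag{4.1}
w_t+bw_x=aw_{xx},
\end{equation}
then $|w|\le\|w(0)\|_{L^\infty}$.}

\pf{Lemma 4.1}
Put $y=\max\{w-\|w(0)\|_{L^\infty},\,0\}$. Since
$0\le y\le|\int_0^tw_t\,\dd\tau|$, we have $y\in H^1((0,T)\times\R)$ and
$y(0)=0$. Multiplying (4.1) by $y$ and integrating by parts gives
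\[
\frac12\ddt\|y\|^2=-\int ay_x^2\,\dd x-\int(a_x+b)\,y\,y_x\,\dd x
\le\frac1{4\alpha}\|a_x+b\|_{L^\infty}^2\|y\|^2 .
\]
The coefficient is integrable on $(0,T)$, because $|a_x|\le C|u_{xx}|$ and
$u_{xx}\in L^2(0,T;H^1)$. So $y=0$ by Gronwall's inequality. The same argument
applies to $-w$. \hfill$\square$

\pf{Proposition 4.1}
By (3.6), $u$ solves (4.1). So does $q=\sigma(u_x)-f(u)$, because $q_x=u_t$ and
\[
q_t=a\,u_{xt}-b\,u_t=a\,q_{xx}-b\,q_x .
\]
By Theorem 3.1, both functions have the regularity required in Lemma 4.1. Hence
$|u|\le M$ and
\[
|\sigma(u_x)|\le|q|+|f(u)|
\le\|q(0)\|_{L^\infty}+\max_{|\eta|\le M}|f(\eta)|\le K .
\]
Since $\sigma$ is strictly increasing, (3.1) gives $|u_x|\le R$.
\hfill$\square$

\section{A priori estimates II}

Next we estimate the deviation $\phi=u-U$, which belongs to $\mathcal W$ for
every $T$.

\stmt{Proposition 5.1.}{We have
$\displaystyle\sup_{t\ge0}\|\phi\|^2+\int_0^\infty\|\phi_x\|^2\,\dd t\le C$.}

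\pf{Proposition 5.1}
Testing $\phi_t+(f(u)-f(U))_x=\sigma(u_x)_x$ with $\phi$ gives
\[
\frac12\ddt\|\phi\|^2+\int\big(\sigma(u_x)-\sigma(U_x)\big)\phi_x\,\dd x
=\int\big(f(u)-f(U)\big)\phi_x\,\dd x-\int\sigma(U_x)\phi_x\,\dd x .
\]
The function $G=\int_0^\phi(f(U+\eta)-f(U))\,\dd\eta$ vanishes as
$x\to\pm\infty$, and
\[
G_x=\big(f(u)-f(U)\big)\phi_x+\big(f(u)-f(U)-f'(U)\phi\big)U_x .
\]
The last term is nonnegative: either $U_x\equiv0$, or $U_x\ge0$ and $f$ is
convex on $[-M,M]$, where $u$ and $U$ take their values. Hence
$\int(f(u)-f(U))\phi_x\,\dd x\le0$. By (3.2), Lemma 2.1 (3) and Young's
inequality,
\begin{align*}
\frac12\ddt\|\phi\|^2+\alpha\|\phi_x\|^2
&\le C(1+t)^{-1}\|\phi\|^{1/2}\|\phi_x\|^{1/2}\\
&\le\frac\alpha2\|\phi_x\|^2+C(1+t)^{-4/3}\big(1+\|\phi\|^2\big).
\end{align*}
As $(1+t)^{-4/3}$ is integrable, Gronwall's inequality gives the claim.
\hfill$\square$

\section{A priori estimates III}

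The following bounds for the derivatives complete the proof of Theorem 3.2.

\stmt{Proposition 6.1.}{We have
$\displaystyle\sup_{t\ge0}\|u_x\|_{H^1}^2
+\int_0^\infty\|u_{xx}\|_{H^1}^2\,\dd t\le C$, and $\|u_x(t)\|\to0$ as
$t\to\infty$.}

\pf{Proposition 6.1}
Since $|\phi_x|\le2R$, Lemma 2.1 (2) gives
\[
\theta(t):=\int|u_x|^3\,\dd x\le C\|\phi_x\|^2+C(1+t)^{-2},
\]
so $\theta\in L^1(0,\infty)$ by Proposition 5.1. Both $w=u_x$ and $w=u_t$ lie in
$\mathcal W$ and solve (3.5). Testing that equation with $w$ gives
\begin{equation}\tag{6.1}
\ddt\|w\|^2+2\alpha\|w_x\|^2\le2\int b\,w\,w_x\,\dd x
=-\int f''(u)\,u_x\,w^2\,\dd x .
\end{equation}

For $w=u_x$, the right side is at most $C\theta$. Hence
$u_x\in L^\infty(0,\infty;L^2)$ and $u_{xx}\in L^2(0,\infty;L^2)$.

For $w=u_t$, (3.6) and $|u_x|\le R$ bound the right side by
$C(\|u_{xx}\|^2+\theta)$, which is now known to be integrable. Hence
$u_t\in L^\infty(0,\infty;L^2)$ and $u_{xt}\in L^2(0,\infty;L^2)$.

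Then (3.6) gives $u_{xx}\in L^\infty(0,\infty;L^2)$, and (3.7) together with
$\|u_x\|_{L^4}^4\le R\theta$ gives $u_{xxx}\in L^2(0,\infty;L^2)$.

Finally, $\|u_x\|\le\|\phi_x\|+C(1+t)^{-1/2}$, so by Proposition 5.1 there are
times $t_n\to\infty$ with $\|u_x(t_n)\|\to0$. By (6.1) with $w=u_x$,
\[
\sup_{t\ge t_n}\|u_x(t)\|^2
\le\|u_x(t_n)\|^2+C\int_{t_n}^\infty\theta\,\dd t\to0\qquad(n\to\infty).
\]
This proves Proposition 6.1, and with it Theorems 3.2, 1.1 and 1.2.
\hfill$\square$

\end{document}
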